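\documentclass[preprint,aps,pre,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Scattering of dislocated wavefronts by a strong vortex in shallow water: Exact amplitude, asymmetry and determination of the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface wave that crosses a vertical vortex is dislocated, as in the Aharonov-Bohm effect, and it is also scattered. Coste, Umeki and Lund computed this scattering for a uniform core, a small Mach number and a short wavelength. This paper solves the problem for the complete linearized shallow water equations, without restriction on the wavelength, for any subcritical circular vortex that has a bounded core and turns in one sense. For a uniform core the answer is given by hypergeometric and confluent Heun functions. For every core, the amplitude has a logarithm and a jump in the forward direction that depend only on the dislocation parameter, and are twice as large as the earlier theory implies. Two consequences are proved. The cross section is never symmetric about the incident direction. Moreover, its values at a single frequency, in an arbitrarily narrow forward sector and with no phase information, determine the circulation and the whole velocity profile.
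\end{abstract}

\maketitle

\section{Introduction}

Berry et al.~\cite{berry} showed that a vortex does to water waves what a solenoid does to electrons~\cite{ab}: it dislocates the wavefronts, by an amount $\alpha$ proportional to its circulation. Coste, Umeki and Lund~\cite{cul} went on to compute the scattered wave that accompanies the dislocation. They took a core of uniform vorticity and radius $a$, a Mach number $M\ll1$ and a wavenumber $k\gg1/a$. Outside the core their $n$th partial wave is a Bessel function of order $m=\sqrt{n^2+2n\alpha}$, and their numerical examples show a strongly asymmetric cross section.

Two effects are missing from that calculation. One is the coupling of the wave to the velocity gradients of the vortex. The other is the set of terms quadratic in the velocity, which includes the depression of the free surface. The latter decay like $r^{-2}$, which is no faster than the term that distinguishes $m$ from the quantum mechanical order $|n+\alpha|$. They therefore affect the correction to the Aharonov-Bohm amplitude however small $M$ may be. Here we retain both effects, for a general core. We then prove that the asymmetry is always present, and that the cross section identifies the vortex.

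The partial wave method was extended to smooth profiles by Berthet and Coste~\cite{bc}, still for small $M$ and short waves. Long waves at small $M$ have been treated by asymptotic methods~\cite{long}. At finite $M$ there are numerical studies of scattering~\cite{clm} and work on normal modes~\cite{modes}. The closest analytical results concern the convected wave equation at constant depth. For that equation Dolan, Oliveira and Crispino~\cite{dolan} found the first terms of the phase shifts at large $n$, and Furtado et al.~\cite{furtado} recently found the transverse cross section to order $\alpha^3$. The latter authors list the Bernoulli depletion, which here is the surface depression, among the effects still to be calculated.

The use of waves as a probe of vorticity rests mostly on the Born approximation~\cite{lr}. Beyond it, uniqueness is known for scalar model equations of magnetic Schr\"odinger type, given data that include the phase~\cite{an,gobin}. For the Euler equations, Uhlmann, Yi and Zhai~\cite{uyz} recover general flows from the nonlinear interaction of time dependent waves. Phaseless results for scalar equations have been obtained by superposing incident waves~\cite{xzz} or in a semiclassical limit~\cite{nicoleau}. We know of no earlier result that recovers a flow from the intensity scattered out of one linear wave.

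Section II sets out the equations and the assumptions on the vortex, and Section III the condition at infinity. The scattering problem is solved in Section IV, and Section V works out the uniform core. Section VI proves the two statements about the cross section. Section VII has concluding remarks. The estimates are proved in four Appendices.

\section{Shallow water waves on a vortex of finite strength}

The horizontal velocity $\bm v$ and the depth $H$ of a shallow inviscid layer over a flat bottom obey
\begin{equation}
\partial_t\bm v+(\bm v\cdot\nabla)\bm v=-g\nabla H,\qquad
\partial_tH+\nabla\cdot(H\bm v)=0 .
\label{sw}
\end{equation}
Let $h$ be the depth at infinity and $c^2=gh$. A steady circular vortex has azimuthal velocity $U=r\Omega(r)$ and vorticity $\omega=2\Omega+r\Omega'$. Its depth is given by
\begin{equation}
C(r)\equiv gH(r)=c^2-\int_r^\infty r'\,\Omega^2(r')\,dr' .
\end{equation}
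We make three assumptions.
\begin{itemize}
\item[(i)] The core is bounded: $\Omega=\Gamma/2\pi r^2$ for $r\ge a$. The function $\Omega$ is continuous, and $[0,a]$ is a finite union of closed intervals on each of which it is smooth.
\item[(ii)] The fluid turns in one sense: $\Omega(r)\ne0$ for all $r\ge0$. In particular $\Gamma\neq0$.
\item[(iii)] The flow is subcritical: $U^2<C$ everywhere.
\end{itemize}
The vorticity may jump and may change sign.

Consider a small perturbation proportional to $e^{i(n\theta-\nu t)}$, with $\nu>0$, velocity $(u_r,u_\theta)$ and elevation $p/g$. With $\sigma=\nu-n\Omega$, the linearization of (\ref{sw}) is
\begin{equation}
\begin{gathered}
-i\sigma u_r-2\Omega u_\theta=-p',\qquad
-i\sigma u_\theta+\omega u_r=-inp/r,\\
-i\sigma rp+(rCu_r)'+inCu_\theta=0 .
\end{gathered}
\label{lin}
\end{equation}
Write $rCu_r=-i\sigma X$, so that $X/rC$ is the radial displacement. Elimination of $u_\theta$ gives
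\begin{equation}
\begin{aligned}
rX'&=-\frac{2n\Omega}{\sigma}X+\Big(\frac{n^2C}{\sigma^2}-r^2\Big)p,\\
rp'&=\frac{\sigma^2-2\Omega\omega}{C}X+\frac{2n\Omega}{\sigma}p .
\end{aligned}
\label{sys}
\end{equation}
Both $X$ and $p$ are continuous across a jump of vorticity, whereas the slope $p'$ in general is not. At $r=0$ the matrix of (\ref{sys}) has eigenvalues $\pm|n|$. Up to a factor there is thus one solution with $p$ bounded and $X\to0$ on the axis~\cite{cl}; for $n=0$ it follows by iteration from $X(0)=0$, $p(0)=1$. We call it the regular solution.

Outside the core $\omega=0$, and (\ref{sys}) is solved by a potential $\chi$, with $p=\sigma\chi$ and $X=rC\chi'/\sigma$. Introduce
\begin{equation}
k=\frac\nu c,\quad x=kr,\quad \beta=ka,\quad
\alpha=\frac{\nu\Gamma}{2\pi c^2},\quad \gamma=\frac{\alpha^2}2,\quad m^2=n^2+2n\alpha .
\end{equation}
Then $\sigma=\nu(1-n\alpha/x^2)$, the relative depth is $\hat h=H/h=1-\gamma/x^2$, and
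\begin{equation}
x\frac{d}{dx}\Big(x\hat h\frac{d\chi}{dx}\Big)=\Big(m^2-x^2-\frac{3n^2\gamma}{x^2}\Big)\chi .
\label{out}
\end{equation}
This equation is exact, and it is regular where $\sigma=0$. Setting $\gamma=0$ in it gives the Bessel equation of Ref.~\cite{cul}. Assumption (iii) at $r=a$ reads $3\gamma<\beta^2$. We will also use the normal form of (\ref{out}). With $\tau=\ln x$ and $W=\hat h^{1/2}\chi$,
\begin{equation}
W_{\tau\tau}=TW,\qquad
T=\frac{m^2-x^2-3n^2\gamma/x^2}{\hat h}+\frac{(\hat h^{1/2})_{\tau\tau}}{\hat h^{1/2}} .
\label{normal}
\end{equation}

\section{The Aharonov-Bohm wave and the condition at infinity}

We omit the factor $e^{-i\nu t}$ from now on. The wave comes from the right, and $\varphi=\theta-\pi$ (modulo $2\pi$) is the angle measured from the forward direction. The Aharonov-Bohm wave is
\begin{equation}
\eta_{AB}=\sum_n(-i)^{|n+\alpha|}J_{|n+\alpha|}(x)\,e^{in\theta}.
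\label{abw}
\end{equation}
For fixed $|\theta|<\pi$ and large $x$ it behaves as~\cite{ab,berry}
\begin{equation}
\eta_{AB}\simeq e^{-ix\cos\theta-i\alpha\theta}+\frac{e^{ix}}{\sqrt{2\pi ix}}f_{AB}(\varphi),\qquad
f_{AB}=\frac{\sin\pi\alpha}{\sin(\varphi/2)}\,e^{-i([\alpha]+1/2)\varphi},
\end{equation}
where $[\alpha]$ is the largest integer not exceeding $\alpha$. For $\varphi\neq0$, $f_{AB}$ is the Abel sum of $\sum_nS_n^{AB}e^{in\varphi}$, with $S_n^{AB}=e^{i\pi(|n|-|n+\alpha|)}$. Note that $|f_{AB}|^2$ is even in $\varphi$, that it is even and periodic in $\alpha$, and that it vanishes at integer $\alpha$. The vortex will have none of these properties.

We require the elevation $\eta=\sum_n\eta_ne^{in\theta}$ to differ from $\eta_{AB}$ by outgoing waves only. Outside the core we write $\eta_n=(1-n\alpha/x^2)\chi_n$, where $\chi_n$ solves (\ref{out}). The requirement is then
\begin{equation}
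\chi_n=\frac{1}{\sqrt{2\pi x}}\Big[e^{-i(x-\pi/4)}+(-1)^nS_n\,e^{i(x-\pi/4)}+o(1)\Big],
\qquad x\to\infty,
\label{bc}
\end{equation}
with numbers $S_n$ to be found.

\section{Scattering of the dislocated wave}

Put $\zeta=x^2$ and $\chi=\zeta^{\varkappa}\Phi(\zeta)$, with $2\varkappa=1+\sqrt{1+3n^2}$. Equation (\ref{out}) becomes the reduced confluent Heun equation
\begin{equation}
4\zeta(\zeta-\gamma)\Phi''+4[(2\varkappa+1)\zeta-2\varkappa\gamma]\Phi'+(\zeta+4\varkappa^2-m^2)\Phi=0 .
\end{equation}
The outgoing solution of (\ref{out}) has a convergent representation. By (\ref{normal}), $w=x^{1/2}W$ obeys $w''+w=\mathcal Vw$, where $\mathcal V=1+(T-\frac14)/x^2=O(x^{-2})$. The solution we need is therefore
\begin{equation}
\begin{gathered}
\mathcal H_n(x)=\Big(\frac{2}{\pi x\hat h}\Big)^{1/2}\sum_{j\ge0}w_j(x),\\
w_0=e^{i(x-\pi/4)},\qquad
w_{j+1}(x)=\int_x^\infty\sin(x'-x)\mathcal V(x')w_j(x')\,dx' .
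\end{gathered}
\label{jost}
\end{equation}
The series converges for $x\ge\beta$, since $|w_j|\le(\int_x^\infty|\mathcal V|)^j/j!$.

The core enters only through the logarithmic derivative $L_n=r\chi'/\chi$ at $r=a$. Continuity of $X$ and $p$ gives
\begin{equation}
L_n=\frac{\sigma^2X}{Cp}\bigg|_{r=a},
\label{L}
\end{equation}
evaluated on the regular solution, with $L_n=\infty$ allowed. Condition (\ref{bc}) now yields
\begin{equation}
\chi_n=\tfrac12\big[\overline{\mathcal H}_n+(-1)^nS_n\mathcal H_n\big],\qquad
S_n=(-1)^{n+1}\,
\frac{\beta\overline{\mathcal H}{}_n'(\beta)-L_n\overline{\mathcal H}_n(\beta)}
{\beta\mathcal H_n'(\beta)-L_n\mathcal H_n(\beta)} .
\label{S}
\end{equation}
Inside the core, $\eta_n$ is the regular solution $p$, scaled so that the elevation is continuous.

If $\sigma$ has no zero in $[0,a]$, then $L_n$ is real. The denominator in (\ref{S}) cannot vanish, because $\mathcal H_n$ and $\overline{\mathcal H}_n$ are independent, and $|S_n|=1$. By (ii) this covers all but finitely many $n$. The remaining partial waves have a critical layer in the core, and we define them by the causal limit $\im\nu\downarrow0$. Appendix A shows that the limit exists outside a set of frequencies of measure zero, which we exclude throughout. None of the arguments below depends on the values of these finitely many $S_n$.

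Appendix B shows that the sum of the partial waves converges absolutely and uniformly on bounded sets. It also shows that, in mean square over the whole circle of directions,
\begin{equation}
\eta=\eta_{AB}+\frac{e^{ix}}{\sqrt{2\pi ix}}\sum_n(S_n-S_n^{AB})e^{in\varphi}+o(x^{-1/2}).
\label{far}
\end{equation}
The dislocation is thus exactly $\alpha$ at every subcritical Mach number. The total amplitude is the Abel sum
\begin{equation}
f(\varphi)=\sum_nS_ne^{in\varphi},\qquad\varphi\neq0,
\label{f}
\end{equation}
and the differential cross section is $|f|^2/2\pi k$.

The forward direction is governed by large $|n|$. There we may write $S_n=e^{i\pi(|n|-\mu_n)}$ with a real index $\mu_n$, which takes the place of $m$. Appendix C proves that $\mu_n$ has an asymptotic expansion to all orders that depends on $\alpha$ alone. With $\rho=3n^2/m^2$, it begins
\begin{equation}
\mu_n=m-\frac{\alpha^2(1+\rho)}{8m}\Big(1+\frac1{m^2}\Big)
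-\frac{3\alpha^4(5\rho^2+2\rho+1)}{256\,m^3}+O(m^{-5}).
\label{mu}
\end{equation}
Substituting $m=|n|(1+2\alpha/n)^{1/2}$ gives $\mu_n\sim|n|+\sgn(n)\,\epsilon(n)$. Here $\epsilon$ is a single real formal series for both signs of $n$:
\begin{equation}
\epsilon(n)=\alpha-\frac{\alpha^2}{n}+\frac{7\alpha^3}{4n^2}
-\Big(\frac{271\alpha^4}{64}+\frac{\alpha^2}{2}\Big)\frac1{n^3}
+\Big(\frac{757\alpha^5}{64}+\frac{9\alpha^3}{4}\Big)\frac1{n^4}+\cdots .
\label{eps}
\end{equation}
The core is felt only beyond all orders. If a tilde denotes a second vortex with the same $\alpha$, then (Appendix B)
\begin{equation}
|S_n-\tilde S_n|\le Ke^{-|n|/K}.
\label{univ}
\end{equation}
Here and below, $K$ stands for positive constants independent of $n$. It follows that $f-\tilde f$ is analytic on the whole circle.

To pass from (\ref{eps}) to the amplitude, use for $j\ge1$ and small $\varphi$
\begin{equation}
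\sum_{n\ne0}\frac{e^{in\varphi}}{n^j}\doteq i\pi\frac{(i\varphi)^{j-1}}{(j-1)!}\sgn\varphi,\qquad
\sum_{n\ne0}\sgn(n)\frac{e^{in\varphi}}{n^j}\doteq-2\frac{(i\varphi)^{j-1}}{(j-1)!}\ln|\varphi| ,
\end{equation}
where $\doteq$ means equality up to a function analytic at $\varphi=0$. For $j=1$ the sums are $i(\pi\sgn\varphi-\varphi)$ and $-2\ln|2\sin(\varphi/2)|$, and the other cases follow by integration. For $j=0$ the Abel sums are $-1$ and $i\cot(\varphi/2)$. A remainder $O(|n|^{-j-2})$ in $S_n$ contributes a function with $j$ continuous derivatives. Define on formal series
\begin{equation}
\mathcal B\Big[\sum_{j\ge0}a_jn^{-j}\Big]=\sum_{j\ge1}a_j\frac{(i\varphi)^{j-1}}{(j-1)!}.
\end{equation}
Since $S_n\sim\cos\pi\epsilon-i\sgn(n)\sin\pi\epsilon$, we obtain to all orders as $\varphi\to0$
\begin{equation}
\begin{gathered}
f\sim A(\varphi)\ln|\varphi|+B(\varphi)\sgn\varphi+D(\varphi),\\
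A=2i\,\mathcal B[\sin\pi\epsilon],\qquad B=i\pi\,\mathcal B[\cos\pi\epsilon].
\end{gathered}
\label{ABD}
\end{equation}
The series $D$ is $2\sin(\pi\alpha)/\varphi$ plus a power series, and it alone depends on the core. In particular
\begin{equation}
f=\sin\pi\alpha\,\cot\frac\varphi2
-2\pi i\alpha^2\cos\pi\alpha\,\ln|\varphi|
+i\pi^2\alpha^2\sin\pi\alpha\,\sgn\varphi+f_0(\varphi),
\label{lead}
\end{equation}
with $f_0$ continuous at $\varphi=0$. Equations (\ref{S}), (\ref{far}), (\ref{mu}) and (\ref{ABD}) constitute our solution of the direct problem.

Both the logarithm and the jump come from the term $-\alpha^2/n$ of (\ref{eps}). Table~\ref{tab} compares this term with earlier ones. Since $m=|n+\alpha|-\alpha^2/2|n|+\cdots$, the index of Ref.~\cite{cul} gives one half of each singularity, and this discrepancy persists as $M\to0$ at fixed $\alpha$. At integer $\alpha$ a thin solenoid does not scatter at all, whereas the vortex has $|f|^2\simeq4\pi^2\alpha^4\ln^2|\varphi|$.

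\begin{table}
\caption{Leading departure of the index from its Aharonov-Bohm value at large $|n|$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lc}
Equation & $\mu_n-|n+\alpha|$\\ \hline
Schr\"odinger equation with a solenoid~\cite{ab,berry} & $0$\\
Wave equation to first order in $U$~\cite{cul} & $-\alpha^2/(2|n|)$\\
Convected wave equation at constant depth~\cite{dolan,furtado} & $-3\alpha^2/(4|n|)$\\
Linearized shallow water equations & $-\alpha^2/|n|$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Example: The uniform core}

Let $\Omega$ be constant for $r\le a$, as in Ref.~\cite{cul}, and let $M=\Omega a/c=\alpha/\beta$. In the core $C=c^2(1-M^2)+\Omega^2r^2/2$, and assumption (iii) is $M^2<2/3$. Set
\begin{equation}
\sigma_n=\frac\sigma\Omega=\frac{\beta^2}{\alpha}-n,\qquad
E_n=\sigma_n^2-4-\frac{2n}{\sigma_n}.
\end{equation}
The second of Eqs.~(\ref{sys}) gives $X=C(rp'-2np/\sigma_n)/[\Omega^2(\sigma_n^2-4)]$. The first then becomes
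\begin{equation}
\frac1r(rCp')'-\frac{n^2C}{r^2}p+\Omega^2E_n\,p=0 .
\label{lamb}
\end{equation}
This equation is of the type that governs a rotating basin of parabolic depth~\cite{lamb}. With $l=|n|$ and $p=\sum_jp_jr^{l+2j}$, it gives
\[
4(j+1)(j+l+1)\,C(0)\,p_{j+1}=-\tfrac12\Omega^2\big[(2j+l+1)^2-(l^2+1-2E_n)\big]p_j .
\]
Hence the regular solution is
\begin{equation}
\begin{gathered}
p=r^{l}\,{}_2F_1\big(a_+,a_-;l+1;z_*r^2/a^2\big),\\
a_\pm=\tfrac12\Big(l+1\pm\sqrt{l^2+1-2E_n}\Big),\qquad z_*=-\frac{M^2}{2(1-M^2)} .
\end{gathered}
\end{equation}
The subcritical range is exactly $|z_*|<1$, so the series converges throughout the core. Equation (\ref{L}) becomes
\begin{equation}
\begin{gathered}
L_n=\frac{\sigma_n(\sigma_n\Pi_n-2n)}{\sigma_n^2-4},\\
\Pi_n=\frac{ap'(a)}{p(a)}=l+\frac{2z_*a_+a_-}{l+1}\,
\frac{{}_2F_1(a_++1,a_-+1;l+2;z_*)}{{}_2F_1(a_+,a_-;l+1;z_*)},
\end{gathered}
\label{rank}
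\end{equation}
with the values at $\sigma_n=\pm2$ understood as limits. Together with (\ref{S}), this solves the problem whenever $\nu/\Omega$ is not an integer.

In the approximate theory an integer $\nu/\Omega=n$ is a removable special case. In the exact theory it is not. As $\nu$ increases to $n\Omega$, $E_n\to+\infty$ and passes through infinitely many Dirichlet eigenvalues of the Sturm-Liouville problem (\ref{lamb}). Between consecutive eigenvalues $\Pi_n$, and hence $L_n$, runs over the whole real line. The functions $\mathcal H_n$ vary continuously with $\nu$, so every point of the unit circle is a limit point of $S_n$. These resonances are the topographic Rossby waves carried by the sloping surface of the core.

\section{Asymmetry and determination of the vortex}

We return to a general core. Squaring (\ref{ABD}) gives
\begin{equation}
\begin{split}
|f|^2\sim{}&|A|^2\ln^2|\varphi|+2\re(\bar AB)\sgn\varphi\,\ln|\varphi|
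+2\re(\bar AD)\ln|\varphi|\\
&+2\re(\bar BD)\sgn\varphi+\big(|B|^2+|D|^2\big).
\end{split}
\label{sq}
\end{equation}
On each side of $\varphi=0$, an asymptotic expansion in powers of $\varphi$ and $\ln|\varphi|$ is unique. Adding and subtracting the two expansions, we see that the cross section fixes each of the five real formal series in (\ref{sq}).

Write $\pi\epsilon=\pi\alpha+\epsilon_1/n+\epsilon_2/n^2+\cdots$, with $\epsilon_1=-\pi\alpha^2$. Then $A=2i(s_1+is_2\varphi+\cdots)$ and $B=i\pi(c_1+ic_2\varphi+\cdots)$, where
\begin{equation}
\begin{aligned}
s_1&=\epsilon_1\cos\pi\alpha,& s_2&=\epsilon_2\cos\pi\alpha-\tfrac12\epsilon_1^2\sin\pi\alpha,\\
c_1&=-\epsilon_1\sin\pi\alpha,& c_2&=-\epsilon_2\sin\pi\alpha-\tfrac12\epsilon_1^2\cos\pi\alpha .
\end{aligned}
\label{sc}
\end{equation}
Since $s_1c_2-s_2c_1=-\epsilon_1^3/2$, we have
\begin{align}
\re(\bar AB)&=-\pi^3\alpha^4\sin2\pi\alpha+O(\varphi^2),\label{ReAB}\\
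\im(\bar AB)&=\pi^4\alpha^6\varphi+O(\varphi^3).\label{ImAB}
\end{align}

When $2\alpha$ is an integer, the first term of (\ref{ReAB}) vanishes and more terms are needed. Re-expand (\ref{eps}) in the variable $N=n+7\alpha/4$. The term in $N^{-2}$ disappears, leaving
\begin{equation}
\begin{gathered}
\delta\equiv\pi(\epsilon-\alpha)=\frac{\epsilon_1}{N}+\frac{\delta_3}{N^3}+\frac{\delta_4}{N^4}+\cdots,\\
\frac{\delta_4}{\pi}=\Big(\frac{757}{64}-\frac{5691}{256}+\frac{343}{32}\Big)\alpha^5
+\Big(\frac94-\frac{21}{8}\Big)\alpha^3=\frac{3\alpha^3}{256}(27\alpha^2-32).
\end{gathered}
\end{equation}
The binomial series shows that $\mathcal B[N^{-j}]=e^{-7i\alpha\varphi/4}\mathcal B[n^{-j}]$. This phase is common to $A$ and $B$, so it drops out of $\bar AB$. Apart from it, odd powers of $1/N$ give real terms and even powers give imaginary ones:
\[
\begin{aligned}
e^{7i\alpha\varphi/4}\mathcal B[\sin\delta]&=\big[\epsilon_1+O(\varphi^2)\big]-i\big[\tfrac16\delta_4\varphi^3+O(\varphi^5)\big],\\
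e^{7i\alpha\varphi/4}\mathcal B[\cos\delta]&=\big[-\tfrac1{24}\epsilon_1\delta_4\varphi^4+O(\varphi^6)\big]-i\big[\tfrac12\epsilon_1^2\varphi+O(\varphi^3)\big].
\end{aligned}
\]
The pair $(\sin\pi\epsilon,\cos\pi\epsilon)$ equals $\pm(\sin\delta,\cos\delta)$ for integer $\alpha$, and $\pm(\cos\delta,-\sin\delta)$ for half-integer $\alpha$. Therefore
\begin{equation}
\re(\bar AB)=(-1)^{2\alpha}\,\frac{\pi^4\alpha^7(27\alpha^2-32)}{1024}\,\varphi^4+O(\varphi^6),
\qquad 2\alpha\in\mathbb Z .
\label{ReAB2}
\end{equation}
The factor $27\alpha^2-32$ has no zero with $2\alpha$ an integer. Thus, for every $\alpha\ne0$, the series $\re(\bar AB)$ has a nonzero leading coefficient, which changes sign with $\alpha$. An even function of $\varphi$ could not contain the corresponding term of (\ref{sq}). We have proved the first of our two statements:

\medskip
{\it The cross section of a vortex satisfying (i)--(iii) is not symmetric under $\varphi\to-\varphi$ in any sector about the forward direction.}
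\medskip

The asymmetry therefore has no threshold. In particular it does not require the imaginary values of $m$ that appear for $|\alpha|>1/2$.

Now suppose that $c$ and $\nu$ are known, and that $|f|^2$ is given for $0<|\varphi|<\varphi_0$. The coefficient of $\varphi^{-2}$ in (\ref{sq}) is $4\sin^2\pi\alpha$, so $\cos^2\pi\alpha$ is known. If it is not zero, $|A(0)|^2=4\pi^2\alpha^4\cos^2\pi\alpha$ gives $|\alpha|$. If it is zero, (\ref{sc}) gives $|A|^2=\pi^4\alpha^8\varphi^2+\cdots$, and again $|\alpha|$ follows. The sign of $\alpha$ is read from (\ref{ReAB}) or (\ref{ReAB2}). So $\alpha$ is determined, integer part included, and with it the series $A$ and $B$.

The known series $\re(\bar AD)$ and $\re(\bar BD)$ now provide two linear equations for $\re D$ and $\im D$. Their determinant is $\im(\bar AB)$. By (\ref{ImAB}) it is not zero, so it is invertible as a formal Laurent series, and $D$ is determined. The logarithm and the jump thus act as two reference waves. The use of a known long range amplitude in this way goes back to Coulomb-nuclear interference~\cite{bethe}. The recovery of a long range tail from forward singularities is treated in Ref.~\cite{wy}.

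Consequently, two vortices with the same cross section in the sector have the same $\alpha$, and $f-\tilde f$ vanishes to infinite order at $\varphi=0$. By (\ref{univ}) this difference is analytic. It is therefore zero, and $S_n=\tilde S_n$ for all $n$. Take for $a$ the larger of the two core radii. The map from $L_n$ to $S_n$ in (\ref{S}) is invertible, so $L_n=\tilde L_n$ for all large $|n|$. Appendix D shows that this forces $\Omega=\tilde\Omega$. This proves the second statement:

\medskip
{\it Let two vortices satisfy (i)--(iii), with the same wave speed $c$ at infinity. If at one frequency their differential cross sections agree for $0<|\varphi|<\varphi_0$, with $\varphi_0>0$ arbitrarily small, then $\Omega(r)=\tilde\Omega(r)$ for all $r$.}

\section{Concluding remarks}

We have obtained the wave scattered by a circular vortex in shallow water with no approximation other than linearization in the wave amplitude. The Aharonov-Bohm analogy gives the dislocation and the forward pole exactly. The next singularities are also independent of the core, but they belong to the fluid problem and are not periodic in the circulation. They make the cross section asymmetric, and they allow the phase of the scattered wave, and then the flow, to be recovered from its intensity.

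These results have limits. The determination of the profile is a uniqueness statement for exact data, and we claim no stability under noise. The odd terms (\ref{ReAB}) and (\ref{ReAB2}) prove that there is asymmetry, but need not be its largest part. Vortices of this kind can be unstable~\cite{modes}, and our solution describes only the response at the driving frequency. For the uniform core with $2/3\le M^2<1$, Eqs.~(\ref{S}) and (\ref{rank}) still give each partial wave, but our estimates at large $|n|$ no longer apply. Finally, the results carry over unchanged to sound only for a gas of adiabatic index 2, because the surface depression enters the coefficients of (\ref{eps}).

\appendix

\section{Waves in the core}

We first consider large $|n|$. Put $n=\pm l$ with a fixed sign, and allow $l$ to be complex, with $\re l\ge l_0$ and $l_0$ large. Define
\begin{equation}
\lambda=\sqrt{1-\frac{U^2}{C}},\quad
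y=\int_r^a\frac{\lambda\,dr'}{r'},\quad
Z=\frac{\Omega^2}{C\lambda},\quad
s=1-\frac{\nu}{n\Omega},\quad P=\frac{p}{lZ}.
\end{equation}
By (ii) and (iii), $\lambda$ and $Z$ are bounded above and away from zero on $[0,a]$, and $y$ ranges over $[0,\infty)$. With a dot for $d/dy$, Eqs.~(\ref{sys}) read
\begin{equation}
\dot X=-l\,a_1P-\frac{2}{\lambda s}X,\qquad
\dot P=-l\,a_2X+\Big(\frac{2}{\lambda s}-\frac{\dot Z}{Z}\Big)P,
\label{XP}
\end{equation}
where $a_1=1+(s^{-2}-1)/\lambda^2$ and $a_2=s^2-2\omega/(l^2\Omega)$. The ratio $R=(P-X)/(P+X)$ obeys
\begin{equation}
\begin{gathered}
\dot R=2lR+G,\\
G=\frac l2(a_1-1)(1+R)^2-\frac l2(a_2-1)(1-R)^2
+\Big(\frac2{\lambda s}-\frac{\dot Z}{2Z}\Big)(1-R^2).
\end{gathered}
\label{ric}
\end{equation}
The background state $\Xi=(r,C,\Omega)$ satisfies
\begin{equation}
\dot\Xi=-\lambda^{-1}\big(r,\ r^2\Omega^2,\ \omega-2\Omega\big).
\label{state}
\end{equation}
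Using this to express $\dot Z$, we see that $G=G(\Xi,\omega,R,1/l)$ is a fixed function of its arguments, the same for all vortices. It is smooth for $\Omega\ne0$ and $C>r^2\Omega^2$, analytic in $R$ and in $1/l$ near zero, and affine in $\omega$. Let $G_0(\Xi,\omega)=G(\Xi,\omega,0,0)$. Only $\dot Z$ contributes to its dependence on $\omega$, and
\begin{equation}
\frac{\partial G_0}{\partial\omega}=\frac1{2\lambda}\frac{\partial\ln Z}{\partial\Omega}
=\frac{1+\lambda^2}{2\Omega\lambda^3}\neq0 .
\label{nondeg}
\end{equation}

For $l_0$ large, the right hand side of
\begin{equation}
R(y)=-\int_y^\infty e^{-2l(y'-y)}G\,dy'
\label{int}
\end{equation}
is a contraction on the continuous functions with $\sup|R|\le1/2$. Its fixed point solves (\ref{ric}), and it is analytic in $l$ as a uniform limit of analytic iterates. Now $G=G_0+O(|R|+1/|l|)$, and by (i) $G_0$ has bounded variation in $y$ on $[0,\infty)$. Integrating the $G_0$ term by parts gives $\sup|R|\le K/|l|+(K/l_0)\sup|R|$. Hence
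\begin{equation}
\sup_y|R(y,l)|\le K/|l|,\qquad \re l\ge l_0 .
\label{Rb}
\end{equation}
For real $l$, (\ref{XP}) then gives $\dot X/X=-l+O(1)$. The corresponding solution decays towards the axis, so for integer $l$ it is the regular solution. It satisfies $|p|\le K|p(a)|e^{-ly/2}$, and
\begin{equation}
L_n=l\lambda s^2\,\frac{1-R}{1+R}\bigg|_{y=0}=|n|\lambda(a)+O(1)>0 .
\label{Lpos}
\end{equation}

We turn to critical layers, for a fixed $n\ne0$. Discard the frequencies for which $\nu/n$ is a critical value of $\Omega$, or its value at an end of one of the intervals in (i). By Sard's theorem they form a closed set of measure zero. For any other real $\nu$, $\sigma$ has finitely many zeros in the core, all of them simple. Near one such zero put $q=\omega/C$, $\psi=\sigma X$ and $\chi=ru_\theta/n$. Then (\ref{lin}) gives $p=\sigma\chi+q\psi/n$ and
\begin{equation}
\begin{aligned}
\chi'&=\frac{rq\sigma}{n}\chi+\Big(\frac1{rC}+\frac{rq^2}{n^2}-\frac{q'}{n\sigma}\Big)\psi,\\
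\psi'&=\Big(\frac{n^2C}{r}-r\sigma^2\Big)\chi-\frac{rq\sigma}{n}\psi .
\end{aligned}
\end{equation}
The only singular coefficient is removed by using $\chi+I\psi$ in place of $\chi$, where $I=\int^rq'\,dr/(n\sigma)$. The function $I$ is at worst logarithmic, and as an element of $L^2(dr)$ it is continuous in $\nu$ down to $\im\nu=0$. The new coefficients are at most quadratic in $I$, so they are continuous in $L^1(dr)$. By Gronwall's inequality the solutions are continuous down to the real axis too.

The Wronskian of the regular and outgoing solutions is thus analytic for $\im\nu>0$ and continuous up to the retained real frequencies. It is not identically zero, since it does not vanish for real $\nu>|n|\max|\Omega|$. By the Luzin-Privalov theorem~\cite{koosis}, its boundary values vanish only on a set of measure zero. Off that set the causal limit of (\ref{S}) is finite. The union of the discarded sets over all $n$ still has measure zero.

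\section{Convergence}

We need a comparison with Bessel functions of large order $\mu$. Let
\[
\mathcal M(z)=\min\big(\mu^{1/6},|1-\mu^2/z^2|^{-1/4}\big),\qquad
\xi(z)=\int_{\min(z,\mu)}^{\mu}\sqrt{\mu^2/z'^2-1}\;dz' ,
\]
and fix $z_0\in[0.4\mu,0.6\mu]$. The uniform Airy-type expansions~\cite{olver} give, for $z\ge z_0$,
\begin{equation}
\sqrt z\,|J_\mu|\le K\mathcal Me^{-\xi},\qquad \sqrt z\,|Y_\mu|\le K\mathcal Me^{\xi}.
\label{env}
\end{equation}
They also show that at $z_0$ the ratios $zJ_\mu'/J_\mu$ and $-zY_\mu'/Y_\mu$ both equal $\sqrt{\mu^2-z_0^2}+O(1)$, and that $|J_\mu/Y_\mu|\le Ke^{-2\xi(z_0)}$ there. Note that $\xi(z_0)\ge\mu/K$, and that $\int_{z_0}^\infty\mathcal M^2z^{-2}dz\le K/\mu$.

Let $\mathcal W$ be a real solution on $z\geq z_0$ of
\begin{equation}
\mathcal W''+\frac{\mathcal W'}z+\Big(1-\frac{\mu^2}{z^2}\Big)\mathcal W=V\mathcal W,\qquad
|V|\le\frac{\varepsilon\mu}{z^2},\qquad
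\frac{z\mathcal W'}{\mathcal W}\bigg|_{z_0}\ge-1,
\label{hyp}
\end{equation}
with $\varepsilon$ small. By the last condition, after multiplication by a real constant $\mathcal W$ has the same initial data at $z_0$ as $J_\mu+c_0Y_\mu$, with $|c_0|\le Ke^{-2\xi(z_0)}$. Thus
\[
\mathcal W(z)=J_\mu(z)+c_0Y_\mu(z)+\frac\pi2\int_{z_0}^z
\big[J_\mu(z')Y_\mu(z)-Y_\mu(z')J_\mu(z)\big]V(z')\mathcal W(z')z'\,dz' .
\]
Use the norm $\sup\sqrt z\,|\mathcal W|e^{\xi}/\mathcal M$. The first two terms have bounded norm. Because $\xi$ is nonincreasing, (\ref{env}) bounds the integral operator by $K\int\mathcal M^2|V|\,dz\le K\varepsilon$. Iteration therefore converges, and
\begin{equation}
\sqrt z\,|\mathcal W-J_\mu|\le K\mathcal M\big(\varepsilon e^{-\xi}+e^{-\mu/K}\big).
\label{close}
\end{equation}
The integrals that multiply $J_\mu(z)$ and $Y_\mu(z)$ converge as $z\to\infty$, to values $O(\varepsilon)$. Hence
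\begin{equation}
\sqrt{\pi z/2}\;\mathcal W=(1+\varepsilon')\cos\big(z-\tfrac12\pi\mu-\tfrac14\pi+\varepsilon''\big)+o(1),
\qquad |\varepsilon'|+|\varepsilon''|\le K(\varepsilon+e^{-\mu/K}).
\label{phase}
\end{equation}

We now apply this to the regular solution $\chi$ for large $|n|$, taken real and positive at $x=\beta$. The coefficient on the right of (\ref{out}) is concave in $x^2$. It is positive at $x=3m/4$, and it is positive at $x=\beta$ because $3\gamma<\beta^2$. It is therefore positive in between. Since $\chi'(\beta)>0$ by (\ref{Lpos}), we conclude that
\begin{equation}
\chi\ \text{and}\ W=\hat h^{1/2}\chi\ \text{are positive and increasing on}\ [\beta,3m/4].
\label{mono}
\end{equation}

Take $\mu=|n+\alpha|$, $z=x$, $z_0=\mu/2$ and $\mathcal W=W$. By (\ref{normal}), $T=\mu^2-x^2+O(1)$ uniformly for $x\ge z_0$. So (\ref{hyp}) holds with $\varepsilon=O(1/|n|)$. Comparing (\ref{phase}) with (\ref{bc}), we find $\chi_n=(-i)^\mu[1+O(1/|n|)]\hat h^{-1/2}\mathcal W$.

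By (\ref{env}), (\ref{close}) and (\ref{mono}), $|\chi_n|\le Ke^{-|n|/K}$ for $\beta\le x\le\mu/2$. Appendix A extends this bound to the elevation in the core. On bounded sets the velocities cost only further powers of $|n|$, by (\ref{lin}), (\ref{out}) and (\ref{Lpos}). The partial wave series therefore converges geometrically there, and it solves the linearized equations.

For $x\ge\mu/2$, both $\hat h$ and $1-n\alpha/x^2$ are $1+O(1/|n|)$. With (\ref{close}) and $\mathcal M\le\mu^{1/6}$, and with the exponential bounds for $x\le\mu/2$, this gives
\begin{equation}
\sup_{x\ge\beta}\sqrt x\,\big|\eta_n-(-i)^{|n+\alpha|}J_{|n+\alpha|}(x)\big|\le K|n|^{-5/6}.
\end{equation}
The right hand side is square summable. Each Fourier component of (\ref{far}) holds by (\ref{bc}). Parseval's identity and dominated convergence then prove (\ref{far}).

Finally, consider two vortices with the same $\alpha$, and let $a$ be the larger core radius. The Wronskian $x\hat h(\chi_n\tilde\chi_n'-\chi_n'\tilde\chi_n)$ is constant. At infinity its modulus is $|S_n-\tilde S_n|/\pi$. At $x=\beta$ it is exponentially small, by the bound on $\chi_n$ and by (\ref{Lpos}). This proves (\ref{univ}).

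\section{Asymptotics}

To obtain $\mu_n$ to all orders we map (\ref{normal}) onto Bessel's equation, following the method of comparison equations~\cite{cherry}. Put
\[
x^2=m^2t,\qquad z^2=m^2v(t),\qquad \mu^2=m^2\Lambda,\qquad
\kappa=\frac{d\ln z}{d\ln x}=\frac{tv'}{v}.
\]
Then $\mathcal W=\kappa^{1/2}W$ satisfies the differential equation in (\ref{hyp}), with
\begin{equation}
\frac{\kappa^2z^2V}{m^2}=\frac{T}{m^2}-\kappa^2(\Lambda-v)-\frac{\kappa^{1/2}(\kappa^{-1/2})_{\tau\tau}}{m^2}.
\label{res}
\end{equation}
In these variables, with $e=\gamma/m^2$ and $\hat h=1-e/t$,
\begin{equation}
\frac T{m^2}=\frac{1-t-e\rho/t}{1-e/t}+\frac{(\hat h^{1/2})_{\tau\tau}}{m^2\hat h^{1/2}} .
\end{equation}
We treat $\rho$ as a bounded parameter and seek
\[
v=t+\sum_{j\ge1}m^{-2j}v_j,\qquad \Lambda=1+\sum_{j\ge1}m^{-2j}\Lambda_j,
\]
with each $v_j$ a polynomial in $1/t$, such that (\ref{res}) vanishes order by order.

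It vanishes at order zero. At order $m^{-2j}$ the condition is that $\mathcal Lv_j+\Lambda_j$ equal a polynomial in $1/t$ built from lower orders, where $\mathcal Lv=2(1-t)(v'-v/t)-v$. No positive power of $t$ occurs, because every term of $\kappa-1$ contains a factor $1/t$. Now
\[
\mathcal L\,t^{1-i}=-2i\,t^{-i}+(2i-1)\,t^{1-i},\qquad i=1,2,\dots
\]
Together with the constant 1, these polynomials form a basis of all polynomials in $1/t$. Hence $v_j$ and $\Lambda_j$ exist and are unique, and they are real polynomials in $\rho$ and $\gamma$.

Truncate both series after $j=j_0$. For $m$ large, the right hand side of (\ref{res}) is then a smooth function of $m^{-2}$, $\rho$ and $1/t\in[0,4]$, since the terms linear in $t$ cancel. Taylor's theorem gives $z^2V=O(m^{-2j_0})$ uniformly for $x\ge m/2$. At $x=m/2$, property (\ref{mono}) gives $z\mathcal W'/\mathcal W\ge-Km^{-2}$. So (\ref{hyp}) holds with $\varepsilon=O(m^{-2j_0-1})$. Moreover $z-x\to0$ and $\kappa\to1$ at infinity. Comparing (\ref{phase}) with (\ref{bc}), we can choose $\mu_n$, which is defined modulo 2, so that
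\begin{equation}
\mu_n=m\sqrt\Lambda+O(m^{-2j_0-1}).
\label{all}
\end{equation}
Both $m/|n|$ and $\rho$ are power series in $1/n$, the same for the two signs of $n$. This establishes the form of the expansion stated in Section IV.

For $j_0=2$, take $v=t+b+d/t$, with $b=O(m^{-2})$ and $d=O(m^{-4})$. Up to $O(m^{-6})$ we have $\kappa^2=1-2b/t+(3b^2-4d)/t^2$. The coefficients of $t^0$, $t^{-1}$ and $t^{-2}$ in (\ref{res}) vanish to this accuracy if
\[
\begin{aligned}
\Lambda+b&=1-e,\\
3d-2b\Lambda-b^2+2b/m^2&=e(1-\rho)-e^2-2e/m^2,\\
3b^2-4d&=e^2(1-\rho).
\end{aligned}
\]
With $\rho_1=(\rho-1)/2$, the solution is
\[
d=\frac{e^2}{4}(3\rho_1^2+2\rho_1),\qquad
b=e\rho_1+\frac{e(1+\rho_1)}{m^2}+\frac{e^2}{8}(13\rho_1^2+14\rho_1+4).
\]
Therefore
\[
\sqrt\Lambda=1-\frac{e(1+\rho)}{4}\Big(1+\frac1{m^2}\Big)-\frac{3e^2}{64}(5\rho^2+2\rho+1)+O(m^{-6}),
\]
and (\ref{all}) becomes (\ref{mu}).

\section{Uniqueness}

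Suppose that two vortices have the same $\Gamma$ and $c$, that both cores lie in $r\le a$, and that $L_n=\tilde L_n$ for all large $|n|$ of one sign. We show that the vortices coincide. The first step is the complex angular momentum argument, familiar for the Schr\"odinger equation~\cite{cam,gobin}. Its usual continuation relies on solutions that are entire in $n$, and this property is lost here because of the poles at $\sigma=0$. We use instead the Riccati equation and Plancherel's theorem, in the spirit of layer stripping~\cite{swg}.

We compare the two vortices at equal values of $y$. They have $\Xi(0)=\tilde\Xi(0)$. By (\ref{Lpos}), the difference $\mathcal R=R-\tilde R$ vanishes at $y=0$ for all large integers $l$. It is bounded and analytic for $\re l>l_0$, and the integers violate the Blaschke condition~\cite{koosis}. Hence $\mathcal R(0,l)=0$ throughout this half plane.

Define
\[
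Q(y)=G_0(\Xi,\omega)-G_0(\tilde\Xi,\tilde\omega),\qquad
\Delta(y)=|\Xi-\tilde\Xi|+|\omega-\tilde\omega| .
\]
Fix any $y_0>0$. In what follows $0\le y\le y_0$, and constants may depend on $y_0$ but not on $l$. All the functions of $(\Xi,\omega)$ involved are Lipschitz on the compact set of values that occur, so $|Q|\le K\Delta$. Conversely, $G_0$ is affine in $\omega$ with the nonzero slope (\ref{nondeg}), so $|\omega-\tilde\omega|\le K(|Q|+|\Xi-\tilde\Xi|)$. Inserting this in (\ref{state}) and using Gronwall's inequality, we obtain
\begin{equation}
\Delta(y)\le K\Big(|Q(y)|+\int_0^y|Q|\,dy'\Big).
\label{gron}
\end{equation}

Next, subtract the two Riccati equations (\ref{ric}). In $G$, first replace $R$ by $\tilde R$ at fixed background, and then change the background. Note that $G-G_0=RG_1+l^{-1}G_2$ with smooth $G_1$ and $G_2$. Using (\ref{Rb}), we find
\begin{equation}
\dot{\mathcal R}=\big[2l+b_0(y)+O(1/|l|)\big]\mathcal R+Q(y)+O\big(\Delta(y)/|l|\big),
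\end{equation}
where $b_0=\partial_RG(\Xi,\omega,0,0)$ is bounded and independent of $l$. Integrate this from $0$ to $y_0$ with its integrating factor. We have $\mathcal R(0)=0$ and $|\mathcal R(y_0)|\le K/|l|$. With $l_1=\re l$, the result is
\begin{equation}
\bigg|\int_0^{y_0}e^{-2ly}\,e^{-\int_0^yb_0}\,Q\,dy\bigg|
\le\frac{K}{|l|}\bigg(\int_0^{y_0}e^{-2l_1y}\Delta\,dy+e^{-2l_1y_0}\bigg).
\label{lap}
\end{equation}

Let $\mathcal N$ be the norm of $e^{-2l_1y}Q$ in $L^2(0,y_0)$. By (\ref{gron}) and the Schwarz inequality, the integral on the right of (\ref{lap}) is at most $K\mathcal N$. Square (\ref{lap}) and integrate over $\im l$ at fixed $l_1$. On the left we use Plancherel's theorem, and on the right $\int|l|^{-2}\,d(\im l)=\pi/l_1$. This gives
\begin{equation}
\mathcal N\le K\,l_1^{-1/2}\big(\mathcal N+e^{-2l_1y_0}\big).
\end{equation}
For large $l_1$ the first term on the right is absorbed on the left. Then
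\[
\|Q\|_{L^2(0,y_0)}\le e^{2l_1y_0}\mathcal N\le K\,l_1^{-1/2}.
\]
Letting $l_1\to\infty$ shows that $Q=0$ almost everywhere on $(0,y_0)$, and (\ref{gron}) gives $\Xi=\tilde\Xi$ there. Since $y_0$ is arbitrary, $r(y)$ and $\Omega(y)$ are the same for the two vortices. Hence $\Omega(r)=\tilde\Omega(r)$ for all $r$.

\begin{thebibliography}{99}
\bibitem{berry} M. V. Berry, R. G. Chambers, M. D. Large, C. Upstill and J. C. Walmsley, Eur. J. Phys. {\bf 1}, 154 (1980).
\bibitem{ab} Y. Aharonov and D. Bohm, Phys. Rev. {\bf 115}, 485 (1959).
\bibitem{cul} C. Coste, M. Umeki and F. Lund, arXiv:quant-ph/9812054; Phys. Rev. E {\bf 60}, 4908 (1999).
\bibitem{bc} R. Berthet and C. Coste, Phys. Rev. E {\bf 67}, 036604 (2003).
\bibitem{long} R. Ford and S. G. Llewellyn Smith, J. Fluid Mech. {\bf 386}, 305 (1999); V. F. Kopiev and I. V. Belyaev, J. Sound Vib. {\bf 329}, 1409 (2010).
\bibitem{clm} T. Colonius, S. K. Lele and P. Moin, J. Fluid Mech. {\bf 260}, 271 (1994).
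\bibitem{modes} E. G. Broadbent and D. W. Moore, Phil. Trans. R. Soc. A {\bf 290}, 353 (1979); R. Ford, J. Fluid Mech. {\bf 280}, 303 (1994); E. Zuccoli, E. J. Brambley and D. Barkley, arXiv:2209.14011.
\bibitem{dolan} S. R. Dolan, E. S. Oliveira and L. C. B. Crispino, Phys. Lett. B {\bf 701}, 485 (2011); S. R. Dolan and E. S. Oliveira, Phys. Rev. D {\bf 87}, 124038 (2013).
\bibitem{furtado} C. Furtado, A. M. de M. Carvalho, L. C. Garcia de Andrade and F. Moraes, arXiv:2611.24298.
\bibitem{lr} F. Lund and C. Rojas, Physica D {\bf 37}, 508 (1989).
\bibitem{an} A. D. Agaltsov and R. G. Novikov, J. Inverse Ill-Posed Probl. {\bf 24}, 333 (2016); A. D. Agaltsov, arXiv:1512.06367.
\bibitem{gobin} D. Gobin, arXiv:1703.04999.
\bibitem{uyz} G. Uhlmann, Y. Yi and J. Zhai, arXiv:2604.14636.
\bibitem{xzz} X. Xu, B. Zhang and H. Zhang, arXiv:1709.07878.
\bibitem{nicoleau} F. Nicoleau, arXiv:2609.02175.
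\bibitem{cl} This is Levinson's theorem in the variable $\ln r$: a constant matrix with distinct eigenvalues keeps its exponential rates under an integrable perturbation. See E. A. Coddington and N. Levinson, {\it Theory of Ordinary Differential Equations} (McGraw-Hill, 1955), Chap. 3.
\bibitem{lamb} H. Lamb, {\it Hydrodynamics}, 6th ed. (Cambridge University Press, 1932), Chap. VIII.
\bibitem{bethe} H. A. Bethe, Ann. Phys. (N.Y.) {\bf 3}, 190 (1958).
\bibitem{wy} R. Weder and D. Yafaev, arXiv:math-ph/0508020.
\bibitem{koosis} P. Koosis, {\it Introduction to $H_p$ Spaces}, 2nd ed. (Cambridge University Press, 1998). We use two facts about a function that is analytic in a half plane and not identically zero. It cannot have nontangential limit zero on a boundary set of positive measure (Luzin-Privalov). If it is bounded in $\re z>0$, its zeros satisfy $\sum_j\re z_j/(1+|z_j|^2)<\infty$ (Blaschke).
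\bibitem{olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic, 1974), Chap. 11, Sec. 10; {\it NIST Digital Library of Mathematical Functions}, Sec. 10.20.
\bibitem{cherry} T. M. Cherry, Trans. Amer. Math. Soc. {\bf 68}, 224 (1950).
\bibitem{cam} T. Regge, Nuovo Cimento {\bf 14}, 951 (1959); A. G. Ramm, arXiv:math-ph/9911033; T. Daud\'e and F. Nicoleau, arXiv:1502.02276.
\bibitem{swg} J. Sylvester, D. Winebrenner and F. Gylys-Colwell, SIAM J. Appl. Math. {\bf 56}, 736 (1996).
\end{thebibliography}

\end{document}
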